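\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\Comm}{\operatorname{Comm}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The torus theorem and the JSJ-decomposition of Poincar\'e duality pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $PD^n$ pro-$p$ group with a $p$-adic analytic subgroup of dimension $n-1$ is $p$-adic analytic, or is of Seifert type, or splits over such a subgroup. Outside the first two cases we construct a canonical finite JSJ-decomposition whose vertex groups are of Seifert type or atoroidal.
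\end{abstract}

\section{Introduction}

The torus theorem says that a closed orientable irreducible 3-manifold whose fundamental group contains $\Z^2$ is Seifert fibred or contains an embedded incompressible torus. Jaco, Shalen and Johannson refined it to a canonical decomposition into Seifert and atoroidal pieces. Kropholler \cite{K}, building on his work with Roller \cite{KR}, obtained such a decomposition for abstract Poincar\'e duality groups with the maximal condition on centralizers. That condition was later removed through the work of Dunwoody and Swenson \cite{DS}, Castel \cite{Ca}, and Scott and Swarup \cite{SS}.

\smallskip
The pro-$p$ theory was begun by Castellano and Zalesskii. They studied subnormal subgroups and centralizers in $PD^3$ pro-$p$ groups \cite{CZ1}, and then maximal acylindrical splittings of $PD^n$ pro-$p$ groups over polycyclic subgroups \cite{CZ2}. Zalesskii \cite{Z} has since developed a general theory of JSJ pro-$p$ trees. These decompositions organize splittings that are already given. They leave open whether a subgroup of codimension one forces a splitting, and what the vertex groups are. The obstacle pointed out in \cite{CZ2} is that an open torsion-free pro-$p$ subgroup of $SL_2(\Z_p)$ is a $PD^3$ group with a polycyclic subgroup of Hirsch length $2$ and with no splitting at all.

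We show that analytic groups are the only obstacle. Let $p$ be any prime and $G$ a $PD^n$ pro-$p$ group. A \emph{torus} in $G$ is a $p$-adic analytic subgroup of dimension $n-1$, for instance a polycyclic subgroup of Hirsch length $n-1$. We say that $G$ is \emph{of Seifert type} if it has a normal $p$-adic analytic subgroup $K$ of dimension $n-2$ such that $G/K$ is virtually an infinite Demushkin group.

\begin{thm}\label{torus}
Let $G$ be a $PD^n$ pro-$p$ group, $n\geq 3$, containing a torus. Then $G$ is $p$-adic analytic, or $G$ is of Seifert type, or $G$ splits non-trivially as an amalgamated free pro-$p$ product or a pro-$p$ HNN-extension over a torus.
\end{thm}

This follows from a decomposition theorem which describes the vertex groups. Suppose that $G$ acts on a pro-$p$ tree with tori as edge stabilizers. A vertex $v$ is \emph{of Seifert type} if $G_v$ is not analytic and has a normal analytic subgroup $K_v$ of dimension $n-2$ that fixes all edges at $v$. It is \emph{atoroidal} if every torus in $G_v$ is commensurable with the stabilizer of an edge at $v$.

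\begin{thm}\label{JSJ}
Let $G$ be a $PD^n$ pro-$p$ group, $n\geq3$, which is neither $p$-adic analytic nor of Seifert type. Then $G$ is the fundamental group of a (possibly trivial) finite reduced graph of pro-$p$ groups whose standard pro-$p$ tree $\T$ has the following properties.
\begin{enumerate}
\item[(i)] Every edge stabilizer is a torus.
\item[(ii)] Every torus of $G$ fixes a vertex of Seifert type or is commensurable with an edge stabilizer. Every vertex is of Seifert type or atoroidal.
\item[(iii)] The stabilizers of the vertices of Seifert type are exactly the commensurators of the analytic subgroups of dimension $n-2$ with non-analytic normalizer. For such a vertex, $G_v/K_v$ is finitely generated and virtually free, and its double along the images of the edge groups is virtually Demushkin.
\item[(iv)] The stabilizers of edges, and of vertices not of Seifert type, fix a vertex in every pro-$p$ $G$-tree with finite quotient whose edge stabilizers are tori.
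\item[(v)] The action of $G$ on $\T$ extends to $G\rtimes\Aut(G)$.
\end{enumerate}
\end{thm}

No acylindricity, orientability or chain condition is assumed. The second of the following consequences is a pro-$p$ form of the reducibility criterion in the Nielsen--Thurston classification.

\begin{cor}\label{large}
A non-analytic $PD^n$ pro-$p$ group, $n\geq 3$, containing a torus has an open subgroup that maps onto a non-abelian free pro-$p$ group.
\end{cor}

\begin{cor}\label{NT}
Let $D$ be a non-analytic Demushkin group and let $\phi\in\Aut(D)$ send some non-trivial procyclic subgroup to a conjugate of itself. Then either $\phi$ has finite order in $\operatorname{Out}(D)$, or $\phi$ preserves a non-trivial splitting of $D$ as a finite graph of pro-$p$ groups with procyclic edge groups.
\end{cor}

The paper is organized as follows. Section 2 collects the tools. Section 3 defines crossing of tori by restricting a cohomology class, following the singularity obstruction of \cite{KR}. Section 4 builds a pro-$p$ tree from tori that do not cross. As in \cite{NS,SS}, the edges of $\T$ will be the uncrossed tori. Section 5 is the core of the proof and identifies the Seifert vertices. Almost invariant sets are not available, so we let $G$ act on a $p$-adic affine space, which takes the place of Sageev's cube complex \cite{Sa}. We then use the Brauer construction (cf. \cite{Br}) to extract the fundamental class of a base surface from that of $G$. Section 6 shows that tori which cross as the Borel subgroups of $SL_2(\Z_p)$ do force $G$ to be analytic, and proves the results above. Section 7 returns to the example of \cite{CZ2}.

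\section{Notation, definitions and basic results}

\begin{para}{\bf Notation.}
We write $k=\mathbb F_p$. For a profinite space $X$, the kernel of the augmentation $k[[X]]\to k$ is $\Delta_X$. The minimal number of generators of $H$ is $d(H)$. The Lie algebra over $\mathbb Q_p$ of an analytic group is denoted by the corresponding gothic letter. The commensurator of $L$ in $G$ is $\Comm(L)$. An element of $\Comm(L)$ normalizes $L\cap U$ for all sufficiently small open normal subgroups $U$ of $G$. Hence finitely many elements of $\Comm(L)$ normalize a common open subgroup of $L$.
\end{para}

\begin{para}{\bf Conventions.}
Groups and modules are pro-$p$, maps are continuous, generation is topological and tensor products are completed. Subgroups are closed, except possibly for commensurators. Analytic means $p$-adic analytic.
\end{para}

\subsection{Permutation modules and affine spaces}

We use profinite direct sums (cf. \cite{M}) in the following form. A \emph{cosheaf} on a profinite space $X$ is a functor $M$ from closed subsets of $X$ to abelian pro-$p$ groups which takes finite disjoint unions to direct sums and filtered intersections to inverse limits. For a map $f\colon X'\to X$ and $R=k$ or $\Z_p$, the functor $B\mapsto R[[f^{-1}B]]$ is a cosheaf. A module induced from $S$ to $H$ gives a cosheaf on $H/S$. Kernels and cokernels of maps of cosheaves are cosheaves.

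Suppose that $H$ acts compatibly on $X$ and $M$. Then $M(Hx)=\Ind_{H_x}^HM(x)$, as one sees by taking the limit of $M(Hx)=\Ind_U^HM(Ux)$ over the open subgroups $U\geq H_x$. Applying $H_i(H,-)$, or $H^0(H,-)$, or $H^1(H,-)$ when $H$ is finitely generated, gives a cosheaf on $H\backslash X$.

\begin{lem}\label{local}
Let $M$ be a cosheaf on $X$.
\begin{enumerate}
\item[(a)] $M(X)$ is generated by the images of the groups $M(x)$, $x\in X$.
\item[(b)] If $H$ acts as above, then $M(X)^H$ is generated by the images of the groups $M(Hx)^H$ with $Hx$ finite.
\end{enumerate}
\end{lem}
\begin{proof}
A character of $M(X)$ that vanishes on $M(x)$ vanishes on $M(O)$ for some clopen neighbourhood $O$ of $x$. If this happens for all $x$, a finite clopen partition of $X$ shows that the character is zero. This proves (a).

If $[H:H_x]$ is infinite, an invariant element of $k[[H/H_x]]$ has zero image in $k[H/U]$ for all open $U\geq H_x$, and so is zero. Passing to extensions and inverse limits, no module induced from $H_x$ has non-zero invariants. So (b) follows from (a).
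\end{proof}

An \emph{affine space} over an $H$-module $M$ is an $M$-torsor with a compatible action of $H$. Affine spaces are classified by $H^1(H,M)$, and a subgroup fixes a point if and only if the class restricts to zero on it.

\begin{lem}\label{helly}
Let $A$ be an affine space over a permutation $H$-module $k[[Y]]$. If every element of $H$ fixes a point of $A$, then so does $H$.
\end{lem}
\begin{proof}
By compactness we may take $Y$ finite. By Shapiro's lemma the class of a cocycle $d$ is determined by the homomorphisms $H_y\to k$ that send $h$ to the coefficient of $y$ in $d(h)$. This coefficient is zero if $h$ has a fixed point.
\end{proof}

\subsection{Pro-$p$ trees}

All our profinite graphs have compact edge space. Such a graph $\mathcal S$, with vertex space $V$ and edge space $E$, is a pro-$p$ tree if
$$0\to k[[E]]\to k[[V]]\to k\to0$$
is exact. The elements of augmentation $1$ then form an affine space $A(\mathcal S)$ over $k[[E]]$. By Lemma \ref{local}(b), a group acting on $\mathcal S$ fixes a vertex if and only if it fixes a point of $A(\mathcal S)$.

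Unless we say otherwise, actions do not invert edges. A group with a finite orbit then fixes a vertex, and a group fixing two vertices fixes the geodesic between them \cite[Section 3]{RZ}. A group acting with finite quotient is the fundamental group of the quotient graph of groups, and $\mathcal S$ is its standard tree \cite[Proposition 4.4]{ZM}.

\subsection{Duality groups and analytic groups}

We use the following known facts. See \cite{SW} for (D1)--(D3) and \cite{DDMS} for powerful and uniform groups.

\begin{enumerate}
\item[(D1)] A $PD^m$ pro-$p$ group $P$ has a character $\chi_P\colon P\to\Z_p^\times$ and a fundamental class $[P]$, and cap product with $[P]$ gives $H^i(P,M)\cong H_{m-i}(P,M(\chi_P))$. Open subgroups are $PD^m$ with the restricted character. Subgroups of infinite index have cohomological dimension less than $m$.
\item[(D2)] If $pM=0$, then $H_m(P,M)$ consists of the classes $[P]\otimes x$ with $x\in M^P$, and corestriction from an open subgroup corresponds to the norm map. In particular $H^m(P,k)$ restricts to zero on proper open subgroups.
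\item[(D3)] (Lazard \cite{L}) A torsion-free analytic pro-$p$ group $P$ of dimension $m$ is $PD^m$, with $\chi_P=(\det\Ad)^{-1}$. If $P$ is uniform, then $H^*(P,k)$ is the exterior algebra on $H^1(P,k)$.
\item[(D4)] If $H$ has finite cohomological dimension and $K$ is an analytic normal subgroup, then $\operatorname{vcd}H/K=\operatorname{cd}H-\dim K$ \cite{EHKZ}. If $H$ is a Poincar\'e duality group, then $H/K$ is virtually one \cite[Theorem 3.7.4]{NSW}.
\item[(D5)] (Wilkes \cite[Theorem 5.18]{W}; see also \cite[Section 4.1]{CZ2}) Let a $PD^n$ pro-$p$ group be the fundamental group of a finite reduced graph of groups with $PD^{n-1}$ edge groups. Then each vertex group $G_v$ forms a $PD^n$ pair with its incident edge groups. Thus the double of $G_v$ along these groups is $PD^n$. Also, if the space $\partial$ of edges at $v$ in the standard tree is non-empty, then $H_{n-1}(G_v,\Delta_\partial\otimes M)\cong M^{G_v}$ for all $k[[G_v]]$-modules $M$.
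\end{enumerate}

\begin{lem}\label{rank}
\begin{enumerate}
\item[(a)] An ascending chain of subgroups $B_j$ of a pro-$p$ group with $d(B_j)$ bounded is eventually constant.
\item[(b)] Torsion-free analytic pro-$p$ groups of dimension at most $n$ have bounded rank, and have uniform normal subgroups of bounded index.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The closure $B$ of the union is finitely generated. So its Frattini subgroup is open, and $B=B_j$ for some $j$.

(b) The kernel of $\Ad$ is torsion-free and has open centre, so it is abelian. The image of $\Ad$ is conjugate into $GL_n(\Z_p)$. This bounds the rank. Now apply \cite[Theorems 3.10 and 4.5]{DDMS}.
\end{proof}

\section{Tori and fibres}

In Sections 3--6, $G$ is a non-analytic $PD^n$ pro-$p$ group with $n\geq3$. Its analytic subgroups have dimension at most $n-1$. In particular, a subgroup containing two non-commensurable tori is not analytic.

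\subsection{Crossing}

\begin{lem}\label{max}
The commensurator $\widehat T$ of a torus $T$ is a torus. It is therefore the unique maximal torus containing $T$.
\end{lem}
\begin{proof}
For any torus $S$, the group $N_G(S)/S$ is virtually torsion-free by (D4). It has no element of infinite order, so it is finite. Thus $\widehat T$ is an ascending union of tori $N_G(T\cap U)$, and Lemma \ref{rank} applies.
\end{proof}

Let $S$ be a $PD^{m-1}$ subgroup of a $PD^m$ group $P$. Then $H^1(P,k[[P/S]])\cong H_{m-1}(S,k)=k$, and we let $d_S$ be a generator. For every open subgroup $U$ of $P$,
\begin{equation}\label{res}
d_S|_U\text{ has a non-zero component on each $U$-orbit in }P/S.
\end{equation}
It suffices to see this for normal $U$. In that case restriction is injective because $k[[P/S]]^U=0$, and $P$ permutes the components transitively.

An analytic subgroup $L$ of $G$ is \emph{co-oriented} if $\chi_L=\chi_G|_L$. It is \emph{two-sided} if it has a co-oriented open subgroup, and then $L^+$ denotes the largest one.

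For a torus $T$, let $A_T$ be the affine space of $d_T$. By (D1), $d_T$ lifts to a generator of $H^1(G,\Ind_T^G\Z_p(\chi_T\chi_G^{-1}))=\Z_p$. This gives an affine space $\widetilde A_T$ with a $G$-map $\widetilde A_T\to A_T$. If $T$ is co-oriented, $\widetilde A_T$ is an affine space over $\Z_p[[G/T]]$.

\begin{defn}
A torus $T$ \emph{crosses} a torus $T'$ if $T$ has no finite orbit in $A_{T'}$. A torus is \emph{isolated} if it is two-sided and crosses no two-sided torus.
\end{defn}

\begin{lem}\label{cross}
Crossing is symmetric, and is unchanged if either torus is replaced by a conjugate or by a commensurable torus. A torus in an open subgroup $U$ is isolated in $U$ if and only if it is isolated in $G$.
\end{lem}
\begin{proof}
Invariance under conjugation, and under commensurability in the first variable, is clear. The norm map embeds $k[[G/\widehat T']]$ in $k[[G/T']]$. Its cokernel $Q$ has no $G$-invariants, so we may regard $A_{\widehat T'}$ as a subspace of $A_{T'}$. Suppose that a torus $T$ fixes $a\in A_{T'}$. At most one point of $G/\widehat T'$ has a finite $T$-orbit. By Lemma \ref{local}(b), the image of $a$ in $Q$ lifts to an element $x\in k[[G/T']]$ supported over that point. Then $a-x\in A_{\widehat T'}$ has a finite $T$-orbit. This gives invariance in the second variable.

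For symmetry we may assume that $T$ and $T'$ are maximal and not conjugate. Open subgroups of $T$ then have at most one fixed point in $A_{T'}$, so $T$ crosses $T'$ if and only if $d_{T'}|_T\neq0$. Duality and Shapiro's lemma identify $d_{T'}\cup d_T$ with $(d_{T'}|_T)\cap[T]$. So $T$ crosses $T'$ if and only if $d_{T'}\cup d_T\neq0$, which is a symmetric condition.

The last assertion holds because, by \eqref{res}, the $U$-space $A_{T'}$ is the product of finitely many of the spaces attached to the tori $U\cap gT'g^{-1}$ of $U$, one for each double coset $UgT'$.
\end{proof}

\subsection{Fibres}

\begin{defn}
A \emph{fibre} is an analytic subgroup of dimension $n-2$ whose normalizer is not analytic. A \emph{virtual fibre} is a subgroup commensurable with a fibre.
\end{defn}

An open subgroup of a fibre $K$ is a fibre, since it is normalized by an open subgroup of $N_G(K)$.

\begin{lem}\label{elliptic}
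Let $T$ be a torus. Every fibre fixes a point of $\widetilde A_T$, and hence of $A_T$. If $T$ is co-oriented, the same holds for every virtual fibre.
\end{lem}
\begin{proof}
Let $M$ be the module of translations of $\widetilde A_T$, and let $K$ be a fibre with normalizer $N$. The class of $\widetilde A_T$ in $H^1(K,M)$ is $N$-invariant. The stabilizers of $N$ on $K\backslash G/T$ are analytic, so there are no finite orbits. The class vanishes by Lemma \ref{local}(b).

Now let $M=\Z_p[[G/T]]$, and let $L$ contain $K$ as an open normal subgroup. The obstruction to an $L$-fixed point lies in $H^1(L/K,M^K)$. For an $L$-orbit $B$ in $G/T$, the module $\Z_p[[B]]^K$ is zero or a permutation lattice for the finite group $L/K$, so its first cohomology is zero. Apply Lemma \ref{local}(a).
\end{proof}

\begin{lem}\label{twofibres}
Let $K$ be a fibre and let $t\in N_G(K)$ have infinite order modulo $K$. Suppose that the torus $T=K\la t\ra$ crosses a torus $T'$. Then:
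\begin{enumerate}
\item[(a)] $t$ fixes no point of $A_{T'}$;
\item[(b)] every virtual fibre in $\widehat T$ is commensurable with $K$, and so $\widehat T\leq\Comm(K)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $L$ have infinite index in $T$ and put $M=k[[T/L]]$. We claim that
$$H^1(T,M)\to H^1(K,M)\oplus H^1(\la t\ra,M)$$
is injective. The kernel of the first component is $M^K/(t-1)M^K$. If $M^K\neq0$, then $L\cap K$ is open in $K$, and so $L\leq K$. In that case $M=k[[\la t\ra]]\otimes k[K/L]$ as a $\la t\ra$-module and $M^K$ is a direct summand. The claim follows.

Let $Y=G/T'$ and let $Y_0$ be the union of the finite $T$-orbits in $Y$. It is finite by Lemma \ref{max}. Suppose that $t$ fixes a point of $A_{T'}$. Since $K$ also has a fixed point, the claim and Lemma \ref{local}(a) show that $d_{T'}$ vanishes in $H^1(T,k[[Y]]/k[Y_0])$. Then $T$ preserves a coset of the finite group $k[Y_0]$ in $A_{T'}$, a contradiction.

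(b) A fibre in $\widehat T$ not commensurable with $K$ would contain an element $t'$ that normalizes $K$ and has infinite order modulo $K$. Then $K\la t'\ra$ is open in $\widehat T$, and $t'$ fixes a point of $A_{T'}$ by Lemma \ref{elliptic}. This contradicts (a).
\end{proof}

\begin{lem}\label{inter}
\begin{enumerate}
\item[(a)] Let $T,T'$ be tori such that $L=T\cap T'$ has dimension $n-2$. If $\mathfrak l$ is an ideal of both $\mathfrak t$ and $\mathfrak t'$, then $L$ is a virtual fibre. This is the case if $T$, $T'$ and $L$ are two-sided.
\item[(b)] Let $S$ be a maximal torus which is two-sided and not isolated. Then $S$ contains a fibre, and all virtual fibres in $S$ are commensurable.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Open subgroups of $T$ and $T'$ commensurate $L$. Being finitely generated, they normalize a common open subgroup of $L$, which is then a fibre. If all three groups are two-sided, then by (D3) an element of $\mathfrak l$ has the same trace on $\mathfrak l$, $\mathfrak t$ and $\mathfrak t'$. So it acts trivially on the lines $\mathfrak t/\mathfrak l$ and $\mathfrak t'/\mathfrak l$.

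(b) The torus $T=S^+$ crosses a co-oriented torus $T'$. With $Y$ and $Y_0$ as in the previous proof, the class of $\widetilde A_{T'}$ in $H^1(T,\Z_p[[Y]]/\Z_p[Y_0])$ is non-zero. By Lemma \ref{local}(a) there is $y\notin Y_0$ such that, for $L=T\cap G_y$,
$$0\neq H^1(T,\Z_p[[T/L]])\cong H_{n-2}(L,\Z_p(\chi_G)).$$
Hence $L$ has dimension $n-2$ and is co-oriented. The proof of (a) gives a fibre normalized by an open subgroup of $S$, and Lemma \ref{twofibres}(b) applies.
\end{proof}

\begin{lem}\label{normal}
Let $H$ be a non-analytic subgroup of $G$ and let $K\leq H$ be a fibre with $N_H(K)$ open in $H$. Then an open subgroup of $K$ is normal in $H$.
\end{lem}
\begin{proof}
Choose $H_0\leq N_H(K)$ open and normal in $H$, and put $K_0=K\cap H_0$. The finitely many $H$-conjugates of $K_0$ are normal in $H_0$. If two of them were not commensurable, their product would be a torus normalized by $H_0$, contrary to Lemma \ref{max}. So their intersection is open in $K$.
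\end{proof}

\section{Splitting over tori that do not cross}

\begin{prop}\label{tree}
Let $T_1,\dots,T_r$ be pairwise non-conjugate maximal tori such that $T_i$ does not cross $T_j$ for any $i,j$. Put $E=\bigsqcup_i G/T_i$. Then $G$ acts, possibly with inversions if $p=2$, on a pro-$p$ tree $\T_E$ with edge space $E$ and finite quotient, such that:
\begin{enumerate}
\item[(a)] $A(\T_E)\cong\prod_iA_{T_i}$;
\item[(b)] every vertex stabilizer is non-analytic;
\item[(c)] omitting some of the $T_i$ has the effect of collapsing the corresponding edges;
\item[(d)] $\T_E$ does not change if $G$ is replaced by an open subgroup, and every automorphism of $G$ permuting the groups $G_e$, $e\in E$, acts on $\T_E$.
\end{enumerate}
\end{prop}
\begin{proof}
If $r=0$, take a point. Otherwise put $M=k[[E]]$, and let
$$0\to M\to\V\xrightarrow{\ \varepsilon\ }k\to0$$
be the extension with class $d=\sum d_{T_i}$. We shall show that $\V$ is a permutation module. By hypothesis, for every sufficiently small open normal subgroup $U$ there is a $U$-map $e\mapsto s_e$ from $E$ to $\varepsilon^{-1}(1)=\prod_i A_{T_i}$.

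We claim that for every $j\geq1$ the map
\begin{equation}\label{bij}
\Hom_U(M,M^{\otimes j})\to H^1(U,M^{\otimes j}),\qquad f\mapsto f_*d,
\end{equation}
is bijective. The only finite $U_e$-orbit in $E^j$ is the point $(e,\dots,e)$. So for $j=1$ both sides have one copy of $k$ for each $U$-orbit in $E$, and the claim follows from \eqref{res}. For $j>1$ the diagonal $M\to M^{\otimes j}$ induces an isomorphism on the left side. It also does so on the right side. Indeed, points of $E^j$ off the diagonal have stabilizers of dimension at most $n-2$, so $H^0$ and $H^1$ of the cokernel vanish by (D1) and Lemma \ref{local}. This proves the claim. Since $(M^{\otimes j})^U=0$, it follows that
\begin{equation}\label{van}
\Hom_U(\V,M^{\otimes j})=0\qquad(j\geq1).
\end{equation}

Let $\mathcal W$ be the submodule of $\V\otimes\V$ on which $1\otimes\varepsilon$ and $\varepsilon\otimes1$ agree. It is an extension of $\V$ by $M^{\otimes2}$, and over $M$ it has the section $e\mapsto e\otimes s_e+s_e\otimes e$. The obstruction to extending this section to $\V$ lies in $H^1(U,M^{\otimes2})$. By \eqref{bij}, it is removed by changing the section by a map $M\to M^{\otimes2}$. We obtain a $U$-map $\delta\colon\V\to\V\otimes\V$ with counit $\varepsilon$.

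By \eqref{van} with $j=2$, the map $\delta$ is unique, and hence cocommutative. The difference $(\delta\otimes1)\delta-(1\otimes\delta)\delta$ takes values in $M^{\otimes3}$, so it is zero. The Pontryagin dual of $\V$ is thus a commutative $k$-algebra. The dual of its Frobenius endomorphism preserves $\varepsilon$, so it is the identity by \eqref{van} with $j=1$. A commutative $k$-algebra satisfying $f^p=f$ is the algebra of locally constant functions on its spectrum. Therefore $\V=k[[V]]$, where
$$V=\{v\in\V\mid\varepsilon(v)=1,\ \delta(v)=v\otimes v\}.$$
By uniqueness $\delta$ is $G$-equivariant, so $G$ acts on $V$.

The invariants in $\V$ of any open subgroup of $U_e$ are spanned by $s_e$ and $e$. By Lemma \ref{local}(b), each such subgroup has exactly two finite orbits in $V$. Hence these are two points $v_0,v_1$ fixed by $U_e$, and $e$ is a non-zero multiple of $v_1-v_0$. Declare them to be the endpoints of $e$. As $E$ has finitely many orbits, this defines a profinite graph. Up to scalars on the orbits its chain complex is the given extension, so it is a pro-$p$ tree satisfying (a). Exactness also shows that every vertex is an endpoint, so the quotient is finite.

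If a vertex $v$ had only one edge $e$, then $U_v=U_e$, and the projection $\V\to k[[Uv]]\cong k[[Ue]]$ would contradict \eqref{van}. So $G_v$ contains two non-commensurable tori, which gives (b).

Collapsing some orbits of edges gives a pro-$p$ tree whose vertex module is the extension attached to the remaining tori. So (c) follows from the uniqueness of $\delta$. Finally, the tree is determined by $\V$, $\varepsilon$, the lines $ke$ and the action of any small open subgroup. These data do not change when the components of $d$ are rescaled, and (d) follows.
\end{proof}

Distinct edges of $\T_E$ have non-commensurable stabilizers. So if a torus virtually fixes a vertex $v$ and an edge $e$, then the geodesic from $v$ to $e$ contains no other edge, and $e$ is incident to $v$.

\begin{cor}\label{twosided}
A torus that does not cross itself is two-sided.
\end{cor}
\begin{proof}
Apply Proposition \ref{tree} to $\widehat T$, and let $U$ be as in its proof. The sequence $0\to\Z_p[[E]]\to\Z_p[[V]]\to\Z_p\to0$ of $U$-modules is exact and non-split, because it is so modulo $p$. Hence $H_{n-1}(U_e,\Z_p(\chi_G))\neq0$ for some $e$, which means that $U_e$ is co-oriented.
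\end{proof}

After the inverted edges are subdivided, $\T_E$ gives a finite graph of groups, which is reduced by Proposition \ref{tree}(b).

\begin{prop}\label{finite}
There are finitely many conjugacy classes of maximal isolated tori.
\end{prop}
\begin{proof}
We begin with a standard observation (cf. \cite{ChZ,CZ2}). In a finite reduced graph of groups for $G$, the first Betti number plus the number of pending vertices is at most $d(G)$. Indeed, killing all edge groups leaves a free product to which each pending vertex contributes a non-trivial factor. In particular, at most $d(G)$ of the classes give inverted edges.

Suppose that there are infinitely many other classes. The first $j$ of them give a graph of groups over a graph $\Gamma_j$, and $\Gamma_j$ is obtained from $\Gamma_{j+1}$ by collapsing an edge. The Betti number is non-decreasing and bounded, so it is eventually constant. The same then holds for the number of pending vertices, and after that for the number of vertices of valency at least $3$. From then on, each new edge is inserted next to an old one, with a vertex of valency $2$ between them. So infinitely many edges lie in linear order along one arc, and we can choose a monotone sequence $e_0,e_1,\dots$ of them.

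In the splitting with the two edges $e_0$ and $e_j$, let $B_j$ be the group of the vertex between them. The splitting with edges $e_0,e_j,e_{j+1}$ is reduced, so $B_{j+1}$ properly contains a conjugate of $B_j$. After conjugation we have a strictly ascending chain. But the Mayer--Vietoris sequence gives $d(B_j)\leq d(G)+d(G_{e_0})+d(G_{e_j})$. This contradicts Lemma \ref{rank}.
\end{proof}

\begin{defn}
From now on $E$ is the space of all maximal isolated tori, and $\T$ is $\T_E$ with its inverted edges subdivided.
\end{defn}

Every two-sided torus has a finite orbit in $A(\T_E)$, and so fixes a vertex of $\T$. A non-analytic subgroup fixes at most one vertex. By Lemma \ref{cross} and Proposition \ref{tree}(d), an open subgroup of $G$ has the same tree $\T_E$.

\section{Vertices of Seifert type}

In this section $G$ is neither analytic nor of Seifert type. Let $K$ be a fibre and $N=N_G(K)$. By Lemma \ref{normal} and (D4), $N$ has infinite index in $G$, and $N/K$ is virtually a non-abelian free pro-$p$ group. At this stage it might be infinitely generated. Define a character of $N$ by
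$$\psi(g)=\det(\Ad g|_{\mathfrak k})^{-1}\chi_G(g)^{-1}.$$
By (D3), $\psi$ restricts to $\chi_L\chi_G^{-1}$ on $L=K$ and on every torus $L=K\la s\ra$ in $N$.

\subsection{The vertex of a fibre}

\begin{lem}\label{vertex}
Every fibre $K$ is two-sided, and $\Comm(K)$ fixes a unique vertex $v(K)$ of $\T$.
\end{lem}
\begin{proof}
Choose a torus $T=K\la s\ra$ in $N$, and suppose that $\psi(K)$ is infinite. Then $T$ crosses itself, by Corollary \ref{twosided}. If the $K$-orbit of $gT\in G/T$ is finite, then $g^{-1}Kg\cap T$ is commensurable with $K$ by Lemma \ref{twofibres}(b), so $\psi$ is non-trivial on it. Lemma \ref{local}(b) now shows that $\Ind_T^G\Z_p(\psi)$ has no non-zero $K$-invariants. So the fixed point of $K$ in $\widetilde A_T$ is unique, and is therefore fixed by $T$. This is a contradiction.

Thus $K$ is two-sided. Replacing $K$ by $K^+$, we may assume that $K\leq\ker\psi$. Every element of $\ker\psi$ has a power in a co-oriented torus $K\la s\ra$, and so fixes a vertex. By Lemma \ref{helly}, $\ker\psi$ fixes a vertex. This vertex is unique, so $N$ fixes it. The same argument applies to each open subgroup $K'$ of $K$. It gives the same vertex, because $N\cap N_G(K')$ is not analytic.
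\end{proof}

Call a fibre $K$ \emph{regular} if it is co-oriented and $F=N/K$ is free. A regular fibre is not a proper open subgroup of any subgroup of $G$, since that would produce torsion in $F$.

Regularity can be arranged in an open subgroup. Let $K$ be co-oriented and let $K\leq H\leq N$ with $H/K$ torsion-free. The elements of order $p$ in $N/K$ form a compact set. So $N_U(K)/K$ is torsion-free, and hence free by Serre's theorem, for all sufficiently small open subgroups $U\geq H$.

Let $\mathcal R$ be a set of representatives of the conjugacy classes of maximal tori that are two-sided and not isolated. Put
$$\mathbb A=\prod_{S\in\mathcal R}\widetilde A_{S^+}.$$
We shall compute $H_1(F,\Delta_{\mathbb A^K})$ in two ways. Since $F$ is free, $H_1(F,-)$ is left exact. In particular $H_1(F,\Delta_B)$ is the kernel of $H_1(F,k[[B]])\to H_1(F,k)$ for any $F$-space $B$.

\begin{prop}\label{zero}
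Let $K$ be a regular fibre such that $N$ has infinite index in $G_v$, where $v=v(K)$. Then:
\begin{enumerate}
\item[(a)] for $t\in[N,N]\setminus K$, the torus $K\la t\ra$ is co-oriented and not isolated;
\item[(b)] $H_1(F,\Delta_{\mathbb A^K})=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\partial$ be the space of edges of $\T$ at $v$. Then $H_{n-1}(N,\Delta_\partial)=0$. This is trivial if $\partial$ is empty, and otherwise it is (D5) with $M=k[[G_v/N]]$. As $H_{n-1}(N,-)$ is left exact, we get $H_1(F,\Delta_{\partial^K})\cong H_{n-1}(N,\Delta_{\partial^K})=0$. That is,
\begin{equation}\label{inj}
H_1(F,k[[\partial^K]])\to H_1(F,k)\quad\text{is injective.}
\end{equation}

(a) The torus is co-oriented since $\psi(t)=1$. If it were isolated, it would fix some $e\in\partial^K$. The group $F_e$ is free and analytic, so it is procyclic. By \eqref{inj} its generator is not in the Frattini subgroup of $F$. Hence $F_e\cap[F,F]=1$, a contradiction.

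(b) Let $a\in\mathbb A^K$ and $s\in N_a\setminus K$. We claim that $T=K\la s\ra$ is isolated. It fixes $a$ and $v$, so it crosses no two-sided torus. Suppose that $T$ is not two-sided. For $s'\in\ker\psi\setminus K$, the co-oriented torus $K\la s'\ra$ has a finite orbit in $A_T$, by symmetry of crossing. It has no finite orbit in $G/T$, so it fixes a unique point of $A_T$. By Lemma \ref{helly}, $\ker\psi$ fixes a point of $A_T$. This point is unique, so $N$ fixes it. Thus $T$ does not cross itself, contrary to Corollary \ref{twosided}. This proves the claim.

Let $\partial_0$ be the set of $e\in\partial$ such that an open subgroup of $G_e$ fixes a point of $\mathbb A$. It is a finite union of $G_v$-orbits. The fixed point $\iota(e)$ is unique, because $G_e$ has no finite orbit in $G/S^+$ for $S\in\mathcal R$. So we have a $G_v$-map $\iota\colon\partial_0\to\mathbb A$.

By Lemma \ref{local}(a), $H_1(F,k[[\mathbb A^K]])$ is generated by the classes $s\otimes a$ with $s\in F_a$. By the claim, each such $s\neq1$ fixes some $e\in\partial_0^K$ with $\iota(e)=a$. Hence $H_1(F,k[[\partial_0^K]])\to H_1(F,k[[\mathbb A^K]])$ is onto, and (b) follows from \eqref{inj}.
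\end{proof}

\subsection{The fundamental class of the base}

For a Seifert piece of a 3-manifold, the class produced in the next proposition corresponds to the relation in homology among the boundary curves of the base surface.

\begin{prop}\label{nonzero}
Let $K$ be a regular fibre and let $T,T'\in\mathcal R$, possibly equal. Suppose that $T=K\la t\ra\leq N$ is co-oriented. Put $Y'=G/T'^+$, and suppose that the homomorphism $T\to k[[T\backslash Y']]$ induced by $d_{T'^+}$ sends $t$ to an element $\gamma\neq0$. Then $H_1(F,\Delta_{\mathbb A^K})\neq0$.
\end{prop}
\begin{proof}
Call a finite set $I\subseteq\mathcal R$ \emph{admissible} if it contains $T$ and $T'$ and each of its members crosses a member of $I$. By symmetry of crossing, every finite subset of $\mathcal R$ lies in an admissible one. Fix an admissible $I$ and put
$$A=\prod_{S\in I}\widetilde A_{S^+},\qquad Y=\bigsqcup_{S\in I}G/S^+,\qquad W=\bigsqcup_{S\in I}G/S,\qquad X=A\times W.$$
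Let $\pi\colon Y\to W$ be the projection.

\smallskip\noindent{\it Step 1: a chain complex.}
Let $\LL$ be the profinite space of pairs $(a+\Z_p[\pi^{-1}w],w)$ with $a\in A$ and $w\in W$. It is a quotient of $X$. Define
$$C=\ker(\Z_p[[X]]\to\Z_p[[\LL]]),\qquad Z=\ker(C\to\Z_p[[A]]),$$
and let $J$ be the augmentation kernel in $\Z_p[[A]]$.

Choose an origin $a\in A$, thereby identifying $A$ with $\Z_p[[Y]]$. For a finite set $Y_0$, the completed group ring of $\Z_p[Y_0]$ is the power series ring in the variables $[y]-1$, $y\in Y_0$. This is natural in $Y_0$. Factoring out some of the $y$ kills exactly the monomials that involve one of the corresponding variables. Taking the limit over the finite quotients of $\pi$, we obtain $G_a$-isomorphisms
\begin{equation}\label{graded}
J\cong\prod_{m\geq1}\Z_p[[Y^{(m)}]],\qquad C\cong\prod_{m\geq1}\Z_p[[P_m]],\qquad Z\cong\prod_{m\geq1}Z_m.
\end{equation}
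Here $Y^{(m)}$ is the space of unordered $m$-tuples in $Y$, the space $P_m$ consists of the pairs $(x,w)\in Y^{(m)}\times W$ with $w\in\pi(x)$, and $Z_m$ is the kernel of the projection $\Z_p[[P_m]]\to\Z_p[[Y^{(m)}]]$. In particular
\begin{equation}\label{ses}
0\to Z\to C\to J\to0
\end{equation}
is exact, and $Z/p\subseteq C/p\subseteq k[[X]]$.

A change of origin multiplies by a power series with constant term $1$. So the submodules $Z^{\geq m}=\prod_{j\geq m}Z_j$ are $G$-invariant, and $Z^{\geq m}/Z^{\geq m+1}\cong Z_m$ as $G$-modules.

\smallskip\noindent{\it Step 2: the group $H_{n-2}(G,Z(\chi_G))$ is generated by the images of the groups $H_{n-2}(L,Z(\chi_G))$, where $L$ runs over the virtual fibres.}

The module $Z_m$ comes from a cosheaf on $Y^{(m)}$ whose value $Z_m(x)$ at $x$ is the augmentation kernel on the finite set $\pi(x)$. Suppose that $H_{n-2}(G_x,Z_m(x)(\chi_G))\neq0$. Then $\pi(x)$ contains two distinct points $w,w'$. The group $G_x$ is virtually contained in $G_w\cap G_{w'}$, so both have dimension exactly $n-2$. Moreover $G_x$ is two-sided by (D1), because it acts on the lattice $Z_m(x)$ through a finite group. By Lemma \ref{inter}(a), $G_x$ is a virtual fibre. So, by Lemma \ref{local}(a), the assertion holds for $Z_m$ in place of $Z$.

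A virtual fibre $L$ fixes a point of $A$, by Lemma \ref{elliptic}. Taking it as origin in \eqref{graded} shows that $Z^{\geq m}\to Z_m$ splits over $L$. Thus classes coming from $L$ lift from $Z_m$ to $Z^{\geq m}$. By induction, every element of $H_{n-2}(G,Z(\chi_G))$ comes from $Z^{\geq m}$ modulo the closed subgroup generated by the virtual fibres, for every $m$. Since $\bigcap_mZ^{\geq m}=0$ and homology commutes with inverse limits, the assertion follows.

\smallskip\noindent{\it Step 3: a class that records the crossing.}
Let $\beta\in H^1(G,J)$ be the class of the extension $\Z_p[[A]]$ of $\Z_p$. Apply the connecting map of \eqref{ses} to $\beta\cap[G]$, and let $\zeta\in H_{n-2}(G,Z/p)$ be the reduction of the result. Then $\zeta$ has zero image in $H_{n-2}(G,k[[X]])$. By Step 2 and (D2),
\begin{equation}\label{zeta}
\zeta=[K]\otimes\mu+\zeta',\qquad\mu\in(Z/p)^K,
\end{equation}
where $\zeta'$ lies in the closed subgroup generated by classes $[L]\otimes\nu$ with $L$ a virtual fibre not conjugate to $K$.

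Since $T=T^+$, the summand of $C$ lying over $G/T\subseteq W$ is identified with $\Z_p[[G/T\times A]]$ by
\begin{equation}\label{edge}
(y,a)\mapsto(a+y,y)-(a,y).
\end{equation}
Projection to this summand maps \eqref{ses} to the sequence
$$0\to\Z_p[[G/T]]\otimes J\to\Z_p[[G/T]]\otimes\Z_p[[A]]\to\Z_p[[G/T]]\to0.$$
The map on $J$ sends the formal difference of two points of $A$ to the $G/T$-component of their difference in $\Z_p[[Y]]$, as one checks on the generators $(a+y,\pi y)-(a,\pi y)$ of $C$. Modulo $p$ it takes $\beta$ to $d_T$.

The analogous map $J\to k[[Y']]$ takes $\beta$ to $d_{T'^+}$. Composing with it, we get a $G$-map $\rho\colon Z/p\to k[[G/T\times Y']]$. By naturality of connecting maps and Shapiro's lemma, up to a non-zero scalar,
\begin{equation}\label{rho}
\rho_*\zeta=(d_{T'^+}|_T)\cap[T]\in H_{n-2}(T,k[[Y']]).
\end{equation}
Let $\theta\colon Z/p\to k[[T\backslash Y']]$ be $\rho$ followed by passage to $G$-coinvariants.

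\smallskip\noindent{\it Step 4: the element $\mu$ has zero image in $k[[G\backslash X]]$, and $\theta(\mu)$ is a non-zero multiple of $\gamma$.}

Since $N$ acts trivially on $H_{n-2}(K,k)=k$, conjugation carries $[K]$ to a well-defined generator $[L]$ for every conjugate $L$ of $K$. We claim that for each $S\in I$ there is $\kappa_S\in H^{n-2}(S,k)$ such that, for all virtual fibres $L\leq S$,
$$\kappa_S([L])=1\ \text{ if $L$ is conjugate to $K$ in $G$},\qquad\kappa_S([L])=0\ \text{ otherwise.}$$
By Lemma \ref{inter}(b), $S$ has a normal virtual fibre $K_S$, and all virtual fibres in $S$ have finite image in $S/K_S$. Taking $K_S$ maximal, the quotient is $\Z_p$ or $C_2\amalg C_2$. In the first case $K_S$ is the only maximal virtual fibre in $S$, and $H^{n-2}(S,k)\to H^{n-2}(K_S,k)$ is onto. In the second case $S=K_1\amalg_{K_S}K_2$, the maximal virtual fibres are the conjugates of $K_1$ and $K_2$, and
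$$H^{n-2}(S,k)\to H^{n-2}(K_1,k)\oplus H^{n-2}(K_2,k)$$
is onto by the Mayer--Vietoris sequence and (D2). So we can prescribe $\kappa_S$ on the maximal virtual fibres. The others are not conjugate to $K$, as $K$ is regular, and $\kappa_S$ vanishes on them by (D2). This proves the claim.

For any $G$-space $B$ with a $G$-map to $W$, Shapiro's lemma and cap product with the $\kappa_S$ give a homomorphism
$$\kappa\colon H_{n-2}(G,k[[B]])\to k[[G\backslash B]].$$
Let $L$ be a virtual fibre and $\nu\in k[[B]]^L$. Then $\kappa([L]\otimes\nu)$ is the image of $\nu$ if $L$ is conjugate to $K$, and is zero otherwise. By Lemma \ref{local}(b), it suffices to check this when $\nu$ is the sum of a finite orbit $Lb$. If $L$ fixes $b$, it is the defining property of $\kappa_S$. If not, then $\nu$ has zero image, and $[L]\otimes\nu$ is a multiple of $[L_b]\otimes b$, where $L_b$ is not conjugate to $K$.

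Now apply $\kappa$ to the images of \eqref{zeta}. For $B=X$ we find that $\mu$ has zero image in $k[[G\backslash X]]$. For $B=G/T\times Y'$ we find $\theta(\mu)=\kappa(\rho_*\zeta)$. The homomorphism in the hypothesis vanishes on $K$ by Lemma \ref{elliptic}, so it is $\tau\otimes\gamma$ with $\tau$ a generator of $H^1(T/K,k)$. As $\kappa_T\cup\tau$ generates $H^{n-1}(T,k)$, formula \eqref{rho} shows that $\theta(\mu)$ is a non-zero multiple of $\gamma$. We rescale $\mu$ so that $\theta(\mu)=\gamma$.

\smallskip\noindent{\it Step 5: passage to fixed points.}
Let $B$ be a $K$-space and $\nu\in k[[B]]^K$. By Lemma \ref{local}(b), there is a unique $\bar\nu\in k[[B^K]]$ with the same image as $\nu$ in $k[[K\backslash B]]$. This is natural in $B$. Put
$$\overline C=(C/p)\cap k[[X^K]],\qquad\overline Z=(Z/p)\cap k[[X^K]],\qquad\overline J=\overline C/\overline Z\subseteq\Delta_{A^K}.$$
These are $F$-modules, and $\bar\mu\in\overline Z$ by naturality.

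We have $\theta(\bar\mu)=\theta(\mu)=\gamma$. Indeed, by naturality and \eqref{edge}, the components of $\mu$ and $\bar\mu$ in $k[[G/T\times A]]$ agree in the $K$-coinvariants. And $\theta$ is computed from this component by a $K$-invariant map, namely the one obtained by choosing a $K$-fixed origin in $A$.

For $w\in W$, the stabilizer of a point of $\LL$ over $w$ has a finite orbit in $A_{S^+}$ for every $S\in I$. Since $I$ is admissible, this stabilizer has infinite index in $G_w$, and so has dimension at most $n-2$. As $K$ is regular, every point of $\LL^K$ or of $X^K$ has stabilizer exactly $K$.

This has two consequences. First, $F\backslash X^K\to G\backslash X$ is injective, so $\bar\mu$ vanishes in $k[[X^K]]_F$ by Step 4. Secondly, $F$ acts freely on $\LL^K$, so $H_1(F,-)$ vanishes on all submodules of $k[[\LL^K]]$, and $\overline C_F\to k[[X^K]]_F$ is injective. Thus $\bar\mu$ vanishes in $\overline C_F$. Its class in $\overline Z_F$ is therefore in the image of the connecting map $b\colon H_1(F,\overline J)\to\overline Z_F$. We conclude that the compact set
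$$\Sigma_I=\{\sigma\in H_1(F,\overline J)\mid\theta(b\sigma)=\gamma\}\subseteq H_1(F,\Delta_{A^K})$$
is non-empty. It does not contain $0$.

\smallskip\noindent{\it Step 6: the limit.}
Let $I\subseteq I'$ be admissible, and use subscripts to distinguish the two constructions. Projecting $A_{I'}$ to $A_I$ and discarding the summands indexed by $I'\setminus I$ defines a map $C_{I'}\to C_I$. The discarded summands have zero image in $\Z_p[[A_I]]$, so this gives a map of the sequences \eqref{ses}. It commutes with $\theta$, and hence carries $\Sigma_{I'}$ into $\Sigma_I$. Any point of the non-empty set $\varprojlim\Sigma_I$ is a non-zero element of $\varprojlim H_1(F,\Delta_{A_I^K})=H_1(F,\Delta_{\mathbb A^K})$.
\end{proof}

\begin{thm}\label{seifert}
Let $K$ be a fibre and $v=v(K)$. Then $v$ is of Seifert type, with $K_v$ commensurable with $K$, and $G_v=\Comm(K)$.
\end{thm}
\begin{proof}
Suppose that the normalizer of every open subgroup of $K$ has infinite index in $G_v$. This supposition survives when $G$ and $K$ are replaced by open subgroups, so we may take $K$ regular. By Proposition \ref{zero}(a), some co-oriented torus $K\la t\ra$ in $N$ crosses a torus $S\in\mathcal R$. Let $Y=G/S^+$, and represent $d_{S^+}$ by a cocycle $d$ vanishing on $K$.

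By Lemma \ref{twofibres}(a), $d(t)$ has non-zero image in $k[[\la t\ra\backslash Y]]$. Hence there is an open subgroup $K'$ of $K$, normalized by $t$, such that $d(t)$ has non-zero image in $k[[T\backslash Y]]$, where $T=K'\la t\ra$. Choose an open subgroup $U\geq T$ in which $K'$ is regular and $T$ is a maximal torus. The image of $d(t)$ remains non-zero on some $U$-orbit $Y'$ in $Y$. By \eqref{res} and Lemma \ref{cross}, the hypotheses of Proposition \ref{nonzero} hold for $K'$ in $U$. This contradicts Proposition \ref{zero}(b).

So some open subgroup of $K$ has normalizer open in $G_v$. By Lemma \ref{normal}, an open subgroup $K_v$ of $K$ is normal in $G_v$. With Lemma \ref{vertex} this gives $G_v=\Comm(K)$. If $e$ is an edge at $v$, then $K_vG_e$ is analytic, so $K_v\leq\widehat{G_e}\cap G_v=G_e$.
\end{proof}

\section{Decomposing $PD^n$ pro-$p$ groups}

\subsection{Tori that cross themselves}

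We still assume that $G$ is neither analytic nor of Seifert type. It remains to place the tori that are not two-sided. Such a torus might cross its conjugates along subgroups that are not virtually normal, and we now exclude this.

\begin{lem}\label{triple}
If three tori $T_1,T_2,T_3$ have pairwise intersections of dimension $n-2$, then $T_1\cap T_2\cap T_3$ has dimension $n-2$.
\end{lem}
\begin{proof}
Otherwise the triple intersection has dimension $n-3$. Choose $n-3$ elements in it whose logarithms are independent, and one further element in each $T_i\cap T_j$ completing them to a basis of the Lie algebra of $T_i\cap T_j$. Then $n-1$ of these $n$ elements give a basis of each $\mathfrak t_i$. After all of them are raised to a large power of $p$, each of these three sets of $n-1$ elements generates a uniform group.

Any two of the $n$ elements lie in one of the three sets. Hence their commutator lies in $P^p$ (in $P^4$ if $p=2$), where $P$ is the group generated by all $n$ elements. So $P$ is powerful, and therefore analytic. But it contains non-commensurable tori, a contradiction.
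\end{proof}

Fix a maximal torus $T$, and let $Y=G/T$ with base point $y_0$. For $y\in Y$ put
$$\Omega(y)=\{z\in Y\mid\dim(G_y\cap G_z)\geq n-2\}.$$

\begin{lem}\label{closed}
The sets $\Omega(y)$ are closed.
\end{lem}
\begin{proof}
We first find a power $q$ of $p$ with the following property. If $L$ is analytic of dimension $n-2$, and $x,x'\in\Comm(L)$ satisfy $x^{p^m}=x'^{p^m}\in L$ for some $m$, then $x^q=x'^q$.

The two elements normalize an open subgroup of $L$. If this is not a fibre, they generate an analytic group. If it is a fibre, then by Theorem \ref{seifert} they lie in a vertex group $G_v$ of Seifert type and have finite order modulo $K_v$. These orders are bounded, since $G_v/K_v$ is virtually torsion-free and there are finitely many orbits of vertices. In both cases Lemma \ref{rank}(b) puts bounded powers of $x$ and $x'$ in a common uniform group, where roots are unique. This gives $q$.

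Let $V$ be a uniform open normal subgroup of $T$, and let $V_y$ be its conjugate in $G_y$. Choose an open normal subgroup $U$ of $G$ with $U\cap T\leq V^{pq}$, and put $r_0=\max(pq,[G:U])$.

Let $y\in\Omega(y_0)\setminus\{y_0\}$ and $L=T\cap G_y$. Take $x\in V$ with $\log x\in\mathfrak l$, and let $r$ be the least power of $p$ with $x^r\in G_y$. Suppose that $r\geq r_0$. Then $x^r\in U\cap G_y$, so $x^r=x'^{pq}$ for some $x'\in V_y$. Both $x^{r/pq}$ and $x'$ commensurate $L$, since they lie in uniform groups and their logarithms lie in $\mathfrak l$. Hence $x^{r/p}=x'^q\in G_y$, contrary to the choice of $r$.

Thus $y\in\Omega(y_0)$ if and only if there are $x_1,\dots,x_{n-2}\in V$, independent modulo $V^p$, such that all $x_i^{r_0}$ fix $y$. By compactness this is a closed condition.
\end{proof}

\begin{prop}\label{self}
If $T$ crosses itself, then $T$ is contained in the commensurator of a fibre.
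\end{prop}
\begin{proof}
For a closed subset $B\subseteq Y$, write $M_B=k[[Y]]/k[[B]]$. For $y,z\in Y$ we have $H^1(G_y,k[[G_yz]])\cong H_{n-2}(G_y\cap G_z,k)$. So Lemmas \ref{local}(a) and \ref{closed} give
\begin{equation}\label{support}
H^1(G_y,M_{\Omega(y)})=0.
\end{equation}
As $T$ crosses itself, it follows that $\Omega(y_0)\neq\{y_0\}$. For $y\in\Omega(y_0)\setminus\{y_0\}$, let $\mathfrak l_y\subset\mathfrak t$ be the Lie algebra of $T_y=T\cap G_y$.

We claim that all the $\mathfrak l_y$ coincide. Suppose that $\mathfrak l_{y_1}\neq\mathfrak l_{y_2}$, and put $L_i=T_{y_i}$ and $B_i=\Omega(y_0)\cap\Omega(y_i)$. By Lemma \ref{triple}, $B_i$ is exactly the union of the finite $L_i$-orbits in $Y$. In the exact sequence
$$0\to M_{B_i}\to M_{\Omega(y_0)}\oplus M_{\Omega(y_i)}\to M_{\Omega(y_0)\cup\Omega(y_i)}\to0$$
the last term therefore has no non-zero $L_i$-invariants. With \eqref{support}, this shows that $d_T$ vanishes in $H^1(L_i,M_{B_i})$. So $d_T|_T\in\mathcal F(Y)$, where $\mathcal F$ is the cosheaf on $T\backslash Y$ given by
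$$\mathcal F(B)=\ker\Bigl(H^1(T,k[[B]])\to\bigoplus_{i=1,2}H^1\bigl(L_i,k[[B]]/k[[B\cap B_i]]\bigr)\Bigr).$$

We show that $\mathcal F(Ty)=0$ for $y\neq y_0$. This is clear if $y\notin\Omega(y_0)$. Otherwise $H^1(T,k[[Ty]])$ is spanned by the class $d_{T_y}$ of the $PD^{n-2}$ subgroup $T_y$ of $T$. Choose $i$ and $x\in L_i$ with $\log x\notin\mathfrak l_y$, and choose $z_1,\dots,z_{n-2}\in T_y$ whose logarithms span $\mathfrak l_y$. After passing to large powers of $p$, these elements generate a uniform open subgroup $V$ of $T$, the $z_j$ generate the uniform group $V\cap T_y$, and $V=\la x\ra(V\cap T_y)$. The orbit $O=Vy=\la x\ra y$ is clopen in $Ty$. It is infinite, so it misses $B_i$.

By \eqref{res}, the augmentation of the $O$-component of $d_{T_y}|_V$ is a class $\alpha\in H^1(V,k)$ dual to a non-zero multiple of $[V\cap T_y]$. By (D3), the product $z_1^*\cup\dots\cup z_{n-2}^*$ of dual basis elements is non-zero on $V\cap T_y$. So its product with $\alpha$ is non-zero, which means that $\alpha(x)\neq0$. Thus $d_{T_y}$ has non-zero image in $H^1(\la x\ra,k[[O]])$, and $\mathcal F(Ty)=0$.

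By Lemma \ref{local}(a), $d_T|_T$ now comes from $H^1(T,ky_0)$. Then $T$ has a finite orbit in $A_T$, a contradiction. This proves the claim.

The common value of the $\mathfrak l_y$ is $T$-invariant, so it is an ideal of $\mathfrak t$. The same argument for $G_y$ shows that $\mathfrak l_y$ is an ideal of the Lie algebra of $G_y$. By Lemma \ref{inter}(a), $T_y$ is a virtual fibre, and $T$ commensurates it.
\end{proof}

\subsection{The decomposition and its consequences}

\begin{proof}[Proof of Theorem \ref{JSJ}]
We take the tree $\T$ of Section 4. Properties (i) and (v) follow from Propositions \ref{tree} and \ref{finite}, since automorphisms permute the maximal isolated tori.

(ii) Let $T$ be a maximal torus that is not isolated. If $T$ is two-sided, it commensurates a fibre by Lemma \ref{inter}(b). If not, it does so by Corollary \ref{twosided} and Proposition \ref{self}. By Theorem \ref{seifert}, $T$ fixes a vertex of Seifert type. No open subgroup of $T$ fixes another vertex, since it would then fix an edge. Hence all tori in the remaining vertex groups are isolated, and so are commensurable with stabilizers of incident edges.

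(iii) If $v$ is of Seifert type, then $K_v$ is a fibre and $v=v(K_v)$. So the first assertion is Theorem \ref{seifert}. The group $G_v$ is finitely generated by the Mayer--Vietoris sequence, and $G_v/K_v=N_G(K_v)/K_v$ is virtually free. The double of $G_v$ is $PD^n$ by (D5), and $K_v$ is normal in it. The quotient is the double of $G_v/K_v$, and it is virtually Demushkin by (D4).

(iv) Let $\mathcal S$ be such a tree. The space $A(\mathcal S)$ has one factor for each orbit $G/T'$ of edges, and this factor either has a $G$-fixed point or is isomorphic to $A_{T'}$. It suffices to show that the given stabilizers have finite orbits in the factors of the second kind. For such a factor, $T'$ does not cross itself, since it fixes a vertex of $\mathcal S$. So $T'$ is two-sided, and no isolated torus crosses it. This deals with the edges of $\T$ and with the vertices added by subdivision.

Let $v$ be a vertex of $\T_E$ not of Seifert type. If $T'$ is isolated, then $G_v$ fixes a point of $A_{\widehat T'}\subseteq A_{T'}$ by Proposition \ref{tree}(a). Otherwise apply that proposition to $E'=E\sqcup G/\widehat T'$. By the proof of (ii), the collapse $\T_{E'}\to\T_E$ sends the new edges to vertices of Seifert type. So the preimage of $v$ is a single vertex, and again $G_v$ fixes a point of $A_{\widehat T'}$.
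\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Suppose that $G$ is neither analytic nor of Seifert type. If $\T$ were a single vertex, this vertex would be of Seifert type by Theorem \ref{JSJ}(ii), and $G$ would be of Seifert type by (D4). So the reduced graph of groups has an edge. Collapsing all other edges gives the splitting.
\end{proof}

\begin{proof}[Proof of Corollary \ref{large}]
If $G$ is of Seifert type, an open subgroup maps onto a Demushkin group with relator $x_1^q[x_1,x_2]\cdots[x_{d-1},x_d]$ and $d\geq4$. This has a free quotient of rank $2$.

Otherwise $\T_E$ has an edge, and all its vertices have infinite valency by Proposition \ref{tree}(b). For a small open normal subgroup $U$, all vertices of the finite graph $U\backslash\T_E$ have valency at least $3$. The pro-$p$ fundamental group of this graph is a non-abelian free quotient of $U$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{NT}]
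Changing $\phi$ by an inner automorphism, we may assume that it normalizes a non-trivial procyclic subgroup $C$. Some power $\phi^m$ generates a pro-$p$ subgroup of $\Aut(D)$. Let $G=D\rtimes\Z_p$, where $1\in\Z_p$ acts as $\phi^m$. This is a non-analytic $PD^3$ group containing the torus $C\rtimes\Z_p$, and $\phi$ extends to an automorphism of $G$.

Suppose that $G$ is of Seifert type, with normal subgroup $K\cong\Z_p$. By (D4), $D$ has no non-trivial procyclic normal subgroup, so $K\cap D=1$. Thus $K$ centralizes $D$ and has open image in $G/D$. Hence a power of $\phi$ is inner.

Otherwise $\phi$ acts on the non-trivial tree $\T$. For every edge $e$, the group $D\cap G_e$ has dimension $1$, so it is procyclic and $DG_e$ is open. Thus $D\backslash\T$ is finite. A vertex fixed by $D$ would be unique, and hence fixed by $G$. So the splitting of $D$ is non-trivial.
\end{proof}

\section{Example}

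The example of \cite{CZ2}, found in communication with Kropholler, shows that the analytic case cannot be omitted from Theorem \ref{torus}.

\begin{example}
Let $G$ be an open torsion-free pro-$p$ subgroup of $SL_2(\Z_p)$. The stabilizer in $G$ of a line in $\mathbb Q_p^2$ is a torus. The group $G$ does not split \cite[Section 5]{CZ2}, and it is not of Seifert type because its Lie algebra is simple.

The stabilizers of two distinct lines meet in an infinite procyclic group of simultaneously diagonalizable matrices. (So these tori are not malnormal, contrary to a statement in \cite{CZ2}. This does not affect the absence of splittings.) The stabilizers of three distinct lines meet trivially. This is exactly the configuration which, by the proof of Lemma \ref{triple}, can occur only in an analytic group.
\end{example}

\begin{thebibliography}{99}

\bibitem{Br} M. Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, Proc. Amer. Math. Soc. 93 (1985), 401--408.

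\bibitem{Ca} F. Castel, Centralisateurs d'\'el\'ements dans les $PD(3)$-paires, Comment. Math. Helv. 82 (2007), 499--517.

\bibitem{CZ1} I. Castellano and P. Zalesskii, Subgroups of pro-$p$ $PD^3$-groups, Monatsh. Math. 195 (2021); arXiv:2005.00423.

\bibitem{CZ2} I. Castellano and P. Zalesskii, A pro-$p$ version of Sela's accessibility and Poincar\'e duality pro-$p$ groups, Groups Geom. Dyn. 18 (2024), 1349--1368. We refer to the version arXiv:2206.01569.

\bibitem{ChZ} Z. Chatzidakis and P. Zalesskii, Pro-$p$ groups acting on trees with finitely many maximal vertex stabilizers up to conjugation, Israel J. Math. 247 (2022); arXiv:2007.06867.

\bibitem{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, Analytic pro-$p$ groups, 2nd ed., Cambridge University Press, 1999.

\bibitem{DS} M. Dunwoody and E. Swenson, The algebraic torus theorem, Invent. Math. 140 (2000), 605--637.

\bibitem{EHKZ} A. Engler, D. Haran, D. Kochloukova and P. Zalesskii, Normal subgroups of profinite groups of finite cohomological dimension, J. London Math. Soc. (2) 69 (2004), 317--332.

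\bibitem{K} P. Kropholler, An analogue of the torus decomposition theorem for certain Poincar\'e duality groups, Proc. London Math. Soc. (3) 60 (1990), 503--529.

\bibitem{KR} P. Kropholler and M. Roller, Splittings of Poincar\'e duality groups, Math. Z. 197 (1988), 421--438.

\bibitem{L} M. Lazard, Groupes analytiques $p$-adiques, Publ. Math. IH\'ES 26 (1965).

\bibitem{M} O. Melnikov, Subgroups and homology of free products of profinite groups, Math. USSR Izv. 34 (1990), 97--119.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, Cohomology of number fields, 2nd ed., Springer, 2008.

\bibitem{NS} W. Neumann and G. Swarup, Canonical decompositions of 3-manifolds, Geom. Topol. 1 (1997), 21--40.

\bibitem{RZ} L. Ribes and P. Zalesskii, Pro-$p$ trees and applications, in: New horizons in pro-$p$ groups, Birkh\"auser, 2000, 75--119.

\bibitem{Sa} M. Sageev, Ends of group pairs and non-positively curved cube complexes, Proc. London Math. Soc. (3) 71 (1995), 585--617.

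\bibitem{SS} P. Scott and G. Swarup, Canonical decompositions for Poincar\'e duality pairs, arXiv:math/0703890.

\bibitem{SW} P. Symonds and T. Weigel, Cohomology of $p$-adic analytic groups, in: New horizons in pro-$p$ groups, Birkh\"auser, 2000, 349--410.

\bibitem{W} G. Wilkes, Relative cohomology theory for profinite groups, J. Pure Appl. Algebra 223 (2019), 1617--1688.

\bibitem{Z} P. Zalesskii, JSJ decompositions of pro-$p$ groups, arXiv:2511.22626.

\bibitem{ZM} P. Zalesskii and O. Melnikov, Fundamental groups of graphs of profinite groups, Leningrad Math. J. 1 (1990), 921--940.

\end{thebibliography}

\end{document}
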